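\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Feshbach resonances hundreds of gauss wide in the Bose-Fermi mixture of $^{23}$Na and $^{40}$K}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We predict a second family of $s$-wave Feshbach resonances between $^{23}$Na and $^{40}$K, at fields from 1.3 to 1.7 kG. Their widths of 240 to 360 G are about ten times that of the well-known resonance at 138 G. One of them occurs in the absolute ground state of the mixture, where two-body loss is impossible, and is over 20 times stronger than the resonances known in that state. The family arises when the second-highest singlet level crosses a threshold with nearly resonant triplet scattering. We obtain it from a closed-form quantum-defect expression for the scattering length, which has one calibrated parameter and reproduces the accurately located broad resonances at 138 and 328 G to within 1 G. The predicted positions have an estimated uncertainty of 40 G.
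\end{abstract}

\maketitle

Control over the scattering length has turned ultracold gases into a laboratory for strongly interacting matter~\cite{chin}. Much of the progress with fermions rests on one exceptionally wide Feshbach resonance, that of $^6$Li at 832 G~\cite{houbiers,zurn}. Bose-Fermi mixtures have had no counterpart to it. The resonance used in $^{87}$Rb-$^{40}$K is about 3 G wide~\cite{ferlaino}. Those of $^6$Li-$^{133}$Cs span about 60 G, but on a background of only about $-30\,a_0$~\cite{lics}. Park \emph{et al.}~\cite{park} brought $^{23}$Na-$^{40}$K to degeneracy and found a series of wide resonances, among them one of 30 G width at 138 G. This mixture has since been used to make dipolar molecules~\cite{molecules} and to study Bose polarons~\cite{yan,kim}. Its spectrum has been measured up to 350 G~\cite{zhu} and fitted with accurate potentials~\cite{temelkov,viel,zhu,hartmann}. Both the coupled-channel study of Viel and Simoni~\cite{viel} and the survey of broad alkali resonances by Cui \emph{et al.}~\cite{cui} end at 1000 G.

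Here we show that much stronger resonances of $^{23}$Na-$^{40}$K lie just beyond that range. Near a pole we write $a=a_{\rm bg}[1-\Delta/(B-B_0)]$ and compare resonances by their pole strength $W=a_{\rm bg}\Delta$, which fixes the tuning rate through $1/a\simeq-(B-B_0)/W$. Table~\ref{new} lists five new resonances with $W\approx2\times10^5\,a_0$\,G. In the absolute ground state, $^{23}$Na$|1,1\rangle$+$^{40}$K$|9/2,-9/2\rangle$, the gain in $W$ over the 89 G resonance is a factor of 23. In the channel of the 138 G resonance it is a factor of 14. All five are at least four times stronger than the 328 G resonance, the highest member of the known broad series. To our knowledge they have not been reported, and they would be the widest resonances of any Bose-Fermi mixture.

These results are predictions of an analytic model. All numbers were evaluated by hand from the formulas below, and no measurement or coupled-channel calculation was made. For the known lines, coupled-channel fits remain more precise.

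\begin{table*}
\caption{\label{new} Predicted resonances between $^{23}$Na$|1,m_{\rm Na}\rangle$ and $^{40}$K$|9/2,m_{\rm K}\rangle$. The function $X(B)$ of Eq.~(\ref{X}) is given at three fields. The pole is at $X=X_0=17.14$, and the last four columns follow from quadratic interpolation and Eq.~(\ref{W}). Estimated model errors are 40 G in $B_0$ and 10\% in $W$.}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$m_{\rm Na}$ & $m_{\rm K}$ & $B$ (G) & $X(B)$ & $B_0$ (G) & $W$ ($10^3a_0$\,G) & $a_{\rm bg}$ ($a_0$) & $|\Delta|$ (G)\\
\hline
1 & $-9/2$ & 1250, 1300, 1350 & 12.83, 17.21, 22.00 & 1299 & 164 & $-680$ & 240\\
1 & $-7/2$ & 1300, 1350, 1400 & 12.13, 15.90, 20.06 & 1365 & 184 & $-650$ & 280\\
1 & $-5/2$ & 1400, 1450, 1500 & 15.01, 18.82, 23.12 & 1429 & 196 & $-580$ & 340\\
0 & $-9/2$ & 1500, 1550, 1600 & 14.75, 18.20, 22.02 & 1535 & 214 & $-600$ & 360\\
$-1$ & $-9/2$ & 1650, 1700, 1750 & 12.60, 16.20, 20.16 & 1712 & 195 & $-640$ & 300\\
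\end{tabular}
\end{ruledtabular}
\end{table*}

Our starting point is the $s$-wave Hamiltonian
\begin{equation}
H=-\frac{\hbar^2}{2\mu}\frac{d^2}{dr^2}+V_s\Pi+V_t(1-\Pi)+H_{\rm Na}+H_{\rm K},
\end{equation}
where $\Pi$ projects on the electronic singlet and each atom contributes $A\,\mathbf{s}\cdot\mathbf{i}+\gamma Bs_z$. Energies are given as frequencies. We use $\gamma=2.8025$ MHz/G and the hyperfine splittings $\nu_1=1771.63$ MHz for Na and $\nu_2=1285.79$ MHz (inverted) for K~\cite{arimondo}. Nuclear Zeeman energies, which would move the poles by about 1 G or less, are omitted. The total spin projection $M$ is conserved. We always take the entrance channel $o$ to be the lowest one of its $M$, so that spin exchange is forbidden.

A channel is labeled $c=(m,\sigma,\tau)$. The projections of Na and K are $m$ and $m'=M-m$, and $\sigma,\tau=\pm$ select their upper or lower Breit-Rabi branches. With $x=\gamma B/\nu_1$ and $y=\gamma B/\nu_2$, the channel energy is, up to a constant,
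\begin{align}
E_c&=\tfrac12\sigma\nu_1R_1+\tfrac12\tau\nu_2R_2,\label{E}\\
R_1&=\sqrt{1+mx+x^2},\quad R_2=\sqrt{1-\tfrac49m'y+y^2}.\nonumber
\end{align}
The electron polarizations $\langle2s_z\rangle$ of the two atoms are $\sigma c_1$ and $\tau c_2$, where
\begin{equation}
c_1=(x+m/2)/R_1,\qquad c_2=(y-2m'/9)/R_2 .
\end{equation}
Stretched states have a single branch: $\sigma=+$ and $R_1=1\pm x$ for $m=\pm2$, and $\tau=-$ and $R_2=1\mp y$ for $m'=\pm9/2$. Each closed channel lies above the entrance channel by a gap $\epsilon_c=E_c-E_o$.

For the radial motion we adopt multichannel quantum-defect theory with a singlet-triplet frame transformation~\cite{burke,gao,hanna}. Outside the exchange region both potentials are replaced by $-C_6/r^6$. With $C_6=2457$ a.u.~\cite{hartmann}, the range of this tail is $\beta=(2\mu C_6/\hbar^2)^{1/4}=106.9\,a_0$. Its energy scale is $E_\beta=\hbar^2/2\mu\beta^2=10.82$ MHz, and its mean scattering length is $\bar a=0.478\beta=51.11\,a_0$.

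We need two known single-channel results~\cite{gribakin,raab}. A deep potential with this tail is described by one short-range phase $\Phi_S$, and its scattering length is
\begin{equation}
a_S=\bar a\,(1+\cot\Phi_S).\label{aS}
\end{equation}
Its binding energies $\epsilon$ obey $\Phi(\epsilon)=\Phi_S$ modulo $\pi$, where, for $z=(\epsilon/E_\beta)^{1/3}\gtrsim2$,
\begin{equation}
\Phi(\epsilon)=0.64678\,z-\pi/8+0.2045/z .\label{Phi}
\end{equation}
We take $a_s=66.7(3)\,a_0$ and $a_t=-824.7(30)\,a_0$ from Zhu \emph{et al.}~\cite{zhu}. They give
\begin{equation}
X_0\equiv-\cot\Phi_t=17.136,\qquad \cot\delta=0.2424,
\end{equation}
where $\delta=\Phi_s-\Phi_t$ modulo $\pi$.

The only adjusted quantity is the energy scale in Eq.~(\ref{Phi}), which absorbs most of the $C_8$ correction. We raise it by 2.2\% to reproduce the narrow resonance at 78.3 G. The last triplet level is then bound by $\epsilon_t=1659$ MHz, close to the 1654(3) MHz of Ref.~\cite{park}. Measured from the triplet phase, $\varphi=\Phi-\Phi_t$ becomes
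\begin{equation}
\varphi(\epsilon)=3.4376\,(u-1)+0.0385\,(u^{-1}-1)\label{phi}
\end{equation}
modulo $\pi$, with $u=(\epsilon/\epsilon_t)^{1/3}$. Triplet levels ($\varphi=0$) are bound by 1.66 and 11.73 GHz, and singlet levels ($\varphi=\delta$) by 0.16 and 4.46 GHz. The asymptotic bound-state model of Ref.~\cite{park} was built on the highest level of each potential. The new resonances come from the singlet level at $\epsilon_s=4.46$ GHz.

The coupled problem can now be solved without further approximation. Just outside the exchange region, let $f$ be the regular triplet wave and $g$ the wave in quadrature with it. The singlet wave is $f\cos\delta+g\sin\delta$, so every regular solution has the form $(f+g\tan\delta\,\Pi)v$ with a constant spin vector $v$. In a closed channel the wave must decay, which makes it proportional to $f\cos\varphi_c+g\sin\varphi_c$ with $\varphi_c=\varphi(\epsilon_c)$. The zero-energy wave in the entrance channel has the same form with an unknown phase $\varphi_o$. By Eq.~(\ref{aS}), the scattering length is $a=\bar a[1+\cot(\varphi_o+\Phi_t)]$. In terms of $X=\cot\varphi_o$ this reads
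\begin{equation}
a(B)=a_t-\frac{\bar a\,(1+X_0^2)}{X(B)-X_0}.\label{a}
\end{equation}

To find $X$, set $\eta=\tan\delta\,\Pi v$. Matching the two forms of the wave gives $v_c=\eta_c\cot\varphi_c$ in every channel. Projecting this on the singlet, with $w_c=\Pi|c\rangle$, we obtain $(G-Xw_ow_o^T)\eta=0$, where
\begin{equation}
G=\cot\delta-\sum_{c\ne o}\cot\varphi_c\;w_cw_c^T .\label{G}
\end{equation}
Hence $\eta\propto G^{-1}w_o$, and
\begin{equation}
X=\big(w_o^TG^{-1}w_o\big)^{-1}.\label{X}
\end{equation}

At fixed $M$ there are at most four singlet states $|j\rangle$, labeled by the nuclear projection $j$ of Na. A channel overlaps only with $j=m-1/2$, where Na has spin up and K spin down, and with $j=m+1/2$, where the spins are reversed. Multiplying the Breit-Rabi amplitudes of the two atoms gives
\begin{align}
\sqrt8\,w_c={}&\sigma\sqrt{(1+\sigma c_1)(1-\tau c_2)}\;|m-\tfrac12\rangle\nonumber\\
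&+\tau\sqrt{(1-\sigma c_1)(1+\tau c_2)}\;|m+\tfrac12\rangle .\label{w}
\end{align}
The matrix $G$ is therefore tridiagonal, and a problem with up to 16 channels reduces to a continued fraction of at most four steps. Expanding Eq.~(\ref{a}) about a field where $X=X_0$ gives the resonance parameters
\begin{equation}
W=\frac{1.506\times10^4\,a_0}{X'},\qquad a_{\rm bg}=a_t+\frac{WX''}{2X'},\label{W}
\end{equation}
where primes denote derivatives with respect to $B$.

\begin{table*}
\caption{\label{known} The same formulas applied to known $s$-wave resonances. $B_0$ and $W$ follow from linear interpolation. Only the first line was used for calibration.}
\begin{ruledtabular}
\begin{tabular}{ccccccl}
$m_{\rm Na}$ & $m_{\rm K}$ & $B$ (G) & $X(B)$ & $B_0$ (G) & $W$ ($10^3a_0$\,G) & Published position (G)\\
\hline
1 & $-9/2$ & 78.3, 78.4 & 15.5, 17.9 & 78.4 & 0.6 & 78.3, loss feature of width 1.1~\cite{park}\\
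1 & $-9/2$ & 89, 90 & 16.98, 19.09 & 89.1 & 7.1 & 88.2, loss feature of width 4.3~\cite{park}\\
0 & $-9/2$ & 104, 105 & 15.79, 20.39 & 104.3 & 3.3 & 111(3), loss feature of width 7(4)~\cite{kim}\\
1 & $-5/2$ & 137, 138 & 17.01, 18.09 & 137.1 & 14 & 138, binding energies~\cite{park}\\
1 & $+1/2$ & 325, 330 & 15.98, 18.01 & 327.9 & 37 & 327.7, coupled channels~\cite{zhu}\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{known} tests the model at low field. The two broad poles that are known from binding energies or coupled-channel calculations are reproduced to within 1 G. Lines known from atom loss agree to within the width of the loss feature. Loss maxima of broad lines can lie 10 to 20 G from the pole~\cite{park,zhu}, which is why we compare with the other determinations where they exist.

We now turn to high fields, beginning with the absolute ground state, $M=-7/2$. Table~\ref{work} lists all 11 closed channels at 1300 G. In the basis $j=1/2,-1/2,-3/2$, Eqs.~(\ref{G}) and (\ref{w}) give
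\begin{equation}
G=\begin{pmatrix}0.2296&0.0232&0\\0.0232&0.2628&0.0503\\0&0.0503&0.1675\end{pmatrix}.
\end{equation}
The entrance channel couples only to $j=1/2$, with singlet fraction $p=|w_o|^2=(1-c_1)/4=0.01322$. Thus
\begin{equation}
X=\frac1p\left[0.2296-\frac{0.0232^2}{0.2628-0.0503^2/0.1675}\right]=17.2,
\end{equation}
which is almost exactly $X_0$. The same steps at 1250 and 1350 G give $X'=0.092$ G$^{-1}$, and hence $B_0=1299$ G and $W=1.64\times10^5\,a_0$\,G.

\begin{table*}
\caption{\label{work} Channels of the ground-state mixture at $B=1300$ G, where $x=2.0564$ and $y=2.8335$. For each branch $(\sigma,\tau)$ we give the gap $\epsilon_c$ in MHz, followed by $\cot\varphi_c$ in parentheses.}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$m$ & $m'$ & $c_1$ & $c_2$ & $(-,-)$ & $(-,+)$ & $(+,-)$ & $(+,+)$\\
\hline
1 & $-9/2$ & 0.94713 & 1 & entrance & & 4782 (0.1283) & \\
0 & $-7/2$ & 0.8993 & 0.9852 & 473 ($-0.442$) & 5186 ($-0.0059$) & 4524 (0.2200) & 9238 ($-1.817$)\\
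$-1$ & $-5/2$ & 0.8738 & 0.9712 & 1034 ($-1.855$) & 5521 ($-0.1117$) & 4190 (0.3507) & 8677 ($-1.376$)\\
$-2$ & $-3/2$ & $-1$ & 0.9584 & & & 1795 (10.99) & 6044 ($-0.2742$)\\
\end{tabular}
\end{ruledtabular}
\end{table*}

The other rows of Table~\ref{new} are obtained in the same way. In each tabulated window the gaps stay clear of the triplet levels, so $G$ varies smoothly. At every tabulated field each diagonal element exceeds the summed magnitudes of the off-diagonal elements in its row by at least 0.06. The diagonal grows by about $10^{-3}$ per gauss, while the off-diagonal elements change at least ten times more slowly. The matrix $G$ thus remains positive definite, and $X$ passes continuously through $X_0$. Outside these windows, weakly coupled molecular states add further poles that we have not resolved.

The channel $^{23}$Na$|1,-1\rangle$+$^{40}$K$|9/2,-9/2\rangle$ is especially simple because it contains only one singlet state. There $X=G/p$, with $p=(1-c_1)/4$ and
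\begin{equation}
G=\cot\delta-\frac{1+c_1}{4}\cot\varphi(\epsilon_1)-\sum_{\tau=\pm}\frac{1+\tau c_2}{4}\cot\varphi(\epsilon_\tau).
\end{equation}
The gaps are $\epsilon_1=\nu_1R_1$ and $\epsilon_\pm=\frac12\nu_1(1-x+R_1)+\frac12\nu_2(1+y\pm R_2)$. The quantities $R_1,c_1$ refer to $m=-1$, and $R_2,c_2$ to $m'=-7/2$.

In this channel the existence of a pole does not depend on the value of $a_s$, as long as it differs from $a_t$. At 541 G, $\epsilon_1$ leaves the triplet level at 1.66 GHz, so $G$ starts from $-\infty$. Near 3.6 kG, $\epsilon_+$ reaches the next triplet level and $G\to+\infty$. No gap meets a triplet level in between, so $X$ takes every real value, including $X_0$.

For the actual $a_s$ we find $X=-0.98$ at 1400 G. Equation~(\ref{a}) vanishes at $X=-1.124$, which puts the zero crossing near 1397 G. From there to 1750 G the cotangents raise $G$ by more than $8\times10^{-4}$ per gauss, while the changing weights contribute less than $5\times10^{-5}$ per gauss. Together with the slow decrease of $p$, this makes $X$ strictly increasing. The scattering length therefore rises from zero to infinity over 315 G with no other $s$-wave resonance in the way.

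The large widths have a simple origin. At high field each singlet state is shared mainly between two channels with antiparallel electron spins. Their gaps, of mean $\bar\epsilon$, grow at the rate $\gamma$. To leading order $X\simeq[\cot\delta-\cot\varphi(\bar\epsilon)]/p$, and $p$ falls roughly as $B^{-2}$. At the pole, therefore,
\begin{equation}
X'\simeq\frac{\gamma}{p\sin^2\varphi}\frac{d\varphi}{d\epsilon}+\frac{2X_0}{B_0}.
\end{equation}
For the ground state this is about $0.07+0.03$ G$^{-1}$, close to the full result. The known resonances stem from a triplet level, where $\varphi$ is near zero and $\cot\varphi$ changes rapidly. The new ones occur at $\varphi\approx\pi/2$, where it changes most slowly. The large $|a_t|$ then enhances $W$ through the factor $1+X_0^2$ in Eq.~(\ref{a}). This is the mechanism familiar from $^6$Li~\cite{houbiers}, and the enhancement by a virtual state was explained by Marcelis \emph{et al.}~\cite{marcelis}. We expect similar resonances for $m_{\rm K}=-3/2$ to $7/2$, but have not evaluated them.

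The lines of Table~\ref{known} have mostly triplet character and do not test the deeper singlet level. We therefore estimate the errors at high field separately. These are estimates, not rigorous bounds.

The first error is in the singlet phase at $\epsilon_s$, where $z=7.4$. Expanding the WKB integral to first order in $C_8$, as in Ref.~\cite{comparat}, changes $\Phi$ by $-0.088\,z^2C_8/(C_6\beta^2)$. With $C_8/(C_6\beta^2)=0.0086$~\cite{hartmann}, this is $-0.042$ rad, of which our rescaling already supplies $-0.034$ rad. The region inside $r_0=11.3$ \AA\ contributes $T\epsilon_s/E_\beta\approx0.06$ rad to $\Phi$. Here $T=\int dr/2k$ in units of $\beta$, and $k$ is the local wave number. The $C_6$ and $C_8$ terms alone give $T=1.56\times10^{-4}$, and a coarse quadrature of the singlet potential of Ref.~\cite{hartmann} gives $1.6\times10^{-4}$. We allow 0.02 rad for these effects. Since $\partial B_0/\partial\cot\delta\simeq-1/(pX')\approx-830$ G, this amounts to 18 G.

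The second error is in the singlet-triplet coupling, which is set by the radial overlap $E_\beta\sin\delta/\epsilon_s\approx2\times10^{-3}$. The model assigns $T\cos\delta\approx4\times10^{-5}$ of this to $r<r_0$. In the true potentials the two waves dephase there, and a layer about 1 \AA\ thick contributes a similar amount. The coupling is thus uncertain by about 4\%, or 8\% in $p$, which moves the pole by 15 G.

The quoted errors of $a_s$ and $a_t$ add 5 G. Summing the three contributions gives about 40 G in $B_0$, and we expect $W$ to be accurate to about 10\%. Even the older values $a_s=63\,a_0$ and $a_t=-838\,a_0$~\cite{viel} would move the ground-state pole up by only about 60 G, a quarter of its width.

The new resonances greatly extend the range of strong interactions. At a fermion density of $10^{12}$ cm$^{-3}$, the ground-state mixture has $k_F|a|>1$ over $2Wk_F\approx70$ G, compared with 3 G at the 89 G resonance. The usual strength parameter~\cite{chin}, $s_{\rm res}=\bar aW\gamma/(E_\beta\beta^2)$, lies between 190 and 250, so the resonances are strongly open-channel dominated. They also overlap. Midway between the first two poles of Table~\ref{new}, Eq.~(\ref{a}) gives $|a|>4000\,a_0$ for both of the lowest $^{40}$K states, with opposite signs. A two-component Fermi gas could there be coupled strongly to one condensate.

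Fields of this size have already been used with sodium mixtures~\cite{schuster}. The gain in tuning precision applies to field offsets, gradients and ambient noise. For noise proportional to the coil current it is small, because $W/B_0$ is similar to its value at low field. We have not treated three-body loss, narrow resonances of higher partial waves, or dipolar relaxation. The last of these cannot occur in the absolute ground state.

In conclusion, we have reduced the $s$-wave scattering of $^{23}$Na and $^{40}$K to a short continued fraction and used it to predict five resonances with widths of 240 to 360 G. The one near 1.30 kG is free of two-body loss and would give a Bose-Fermi mixture a tuning range comparable to that of $^6$Li. A scan of the ground-state mixture between 1.2 and 1.4 kG would test the prediction and would locate the second-highest singlet level of NaK.

\end{document}
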